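\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\S{\mathcal{S}}
\def\K{\mathcal{K}}
\def\Gb{\overline{G}}
\def\tN{\widetilde{N}}
\def\tL{\widetilde{\Lambda}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tempered groupoids and the small calculus]{Tempered groupoids and\\ the small pseudodifferential calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J40, 22A22; Secondary 58J35, 58H05}
\keywords{Pseudodifferential calculus, manifolds with corners, groupoids, Schwartz space, heat kernel}

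\begin{abstract}
We attach a canonical algebra of smooth, rapidly decreasing kernels to every Lie groupoid satisfying an exponential growth condition on jets of bisections. We determine exactly when the resulting calculus is the small calculus of a double space. This is so for the $b$-calculus with corners and for the edge calculus, smoothing operators included. The algebra contains the heat kernels of Laplacians. The growth condition cannot be omitted: we construct a Lie groupoid over a closed manifold whose heat kernel is not even H\"older continuous.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact manifold with embedded corners. An operator of Melrose's small $b$-calculus (\cite{melrose,melrose-piazza}) is a kernel on a blow-up $X_b^2$ of $X^2$, conormal to the diagonal and vanishing to infinite order at the side faces. Mazzeo's small edge calculus (\cite{mazzeo}) has the same description on another double space. In both cases, removing the side faces leaves a Lie groupoid, and every Lie groupoid carries a calculus of compactly supported kernels (\cite{mp,nwx}).

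In \cite{mont1}, B. Monthubert constructed the groupoid $\Gamma(X)$ of the $b$-calculus. For a manifold with boundary he identified its compactly supported kernels with the $b$-kernels vanishing near the side faces, and described the smoothing $b$-operators by exponential decay with respect to a homomorphism $\Gamma(X)\to\R^p$. The comparison was extended to corners in \cite{mont2}. The edge groupoid is also known (\cite{ds,cnq}), but the comparisons we know of concern compactly supported kernels. On more general groupoids, Lauter, Monthubert and Nistor (\cite{lmn}) defined Schwartz algebras from length functions of polynomial growth. These control only the derivatives along the fibers, whereas the kernels of a small calculus are smooth in all directions.

The same difficulty arises for the heat kernel of a Laplacian on a Lie groupoid with compact base. It is smooth along the fibers. Its transverse smoothness is known in the $b$ and edge cases (\cite{melrose,albin}), for foliations (\cite{heitsch}), and for certain boundary groupoids (\cite{so1,so2}). The general question was raised by B. K. So (\cite[Conjecture 1.6]{so2}) and is recorded as open in \cite{hlls,bohlen}.

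We show here that the small calculus, with its smoothing operators, can be built from the groupoid alone. For a class of groupoids that we call \emph{tempered}, we define a Schwartz algebra $\S(G)\subset C^\infty(G)$ which involves no choice of homomorphism, weight or compactification. Our main result (Theorem \ref{main}) is that a compactly generated groupoid with a double space $\Gb$ is tempered, and that its canonical calculus is contained in the small calculus of $\Gb$, with equality if and only if
$$\ell=O(1+|\log\rho|).$$
Here $\ell$ is the word length of $G$ and $\rho$ defines the side faces. Equality holds for the $b$-calculus in every codimension and for the edge calculus (Theorem \ref{bedge}).

We also prove that $\S(G)$ contains the heat kernels (Theorem \ref{heat}), which are therefore smooth on every tempered groupoid. In general the question of transverse smoothness has a negative answer (Theorem \ref{counter}). Thus there are Lie groupoids with compact base on which no algebra of smooth kernels can contain the heat semigroup.

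\bigskip
Paragraph 2 defines tempered groupoids and develops their calculus. Paragraph 3 gives a criterion for temperedness and then the counterexample. In paragraph 4 we compare the calculus with that of a double space.

\begin{rem}
For $\Gamma(X)$ the exponential weight is due to Monthubert; what is new in that case is that it comes out of a general construction. Algebras of superexponentially decreasing functions are classical on Lie groups (see \cite{gkl}), and we borrow the word ``tempered'' from smooth crossed products (\cite{schweitzer}). The idea of inserting exponential bounds for chains of multiplications into Levi's series is So's (\cite{so1,so2}), who obtained such bounds in coordinates for his examples.
\end{rem}

\section{Pseudodifferential calculus on tempered groupoids}

\subsection{Jets of bisections}

Throughout, $G$ is a Hausdorff Lie groupoid with compact base $M$, range $r$, source $s$ and inversion $\iota$. Corners are allowed, provided that $r$ and $s$ are locally projections $U\times\R^q\to U$. We fix a metric on the Lie algebroid $A=\ker ds|_M$. It gives right-invariant complete metrics on the fibers $G_x=s^{-1}(x)$, and we put
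$$(f*g)(\gamma)=\int_{G_{r(\gamma)}}f(\eta^{-1})g(\eta\gamma)\,d\eta,\qquad f^*=\bar f\circ\iota .$$

We say that $G$ is \emph{compactly generated} if $G=\bigcup_n V^n$ for some relatively compact open set $V=V^{-1}\supset M$. This holds when the fibers are connected. The word length
$$\ell(\gamma)=\min\{n\geq1:\gamma\in V^n\}$$
is then symmetric, subadditive and bounded on compact sets. Another choice of $V$ changes it by a bounded factor.

A \emph{bisection} is a smooth section $b$ of $s$ over an open set, such that $\phi_b=r\circ b$ is a diffeomorphism onto an open set. Every arrow lies on a bisection. A bisection acts by $L_b\gamma=b(r(\gamma))\gamma$, and products are defined by $L_{bb'}=L_bL_{b'}$. The $k$-jets of bisections form a locally compact groupoid $G^{[k]}$ over $M$. The projection $\pi:G^{[k]}\to G$ has local continuous sections, so every compact subset of $G$ is the image of a compact set.

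Let $J^k_\gamma$ be the algebra of $k$-jets at $\gamma$ of complex functions on $G$. If $\beta=j^k_xb$ and $r(\gamma)=x$, composition with $L_b$ gives an isomorphism of algebras
$$\beta^*:J^k_{\pi(\beta)\gamma}\longrightarrow J^k_\gamma .$$
We fix a continuous norm $|\cdot|$ on the bundle $J^k|_M$.

\begin{defi}
The groupoid $G$ is \emph{tempered} if it is compactly generated and if, for every $k$ and every compact set $\K\subset G^{[k]}$, there is $C$ such that
$$\|\beta^*:J_x^k\to J_x^k\|\leq C^n$$
whenever $\beta$ is a product of $n$ elements of $\K$ and $\pi(\beta)$ is a unit $x$.
\end{defi}

For the rest of this paragraph $G$ is tempered. For each $k$, choose a compact set $\K_k\subset G^{[k]}$ with $\pi(\K_k)\supset V$. For each $\gamma$, choose a product $\beta_\gamma$ of $\ell(\gamma)$ elements of $\K_k$ with $\pi(\beta_\gamma)=\gamma$. We norm $J^k_\gamma$ by transport to the unit $s(\gamma)$:
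$$|u|_\gamma=|\beta_\gamma^*u| .$$

\begin{lem}\label{basic}
For each compact $\K\subset G^{[k]}$ there is $C$ such that, for $\beta\in\K^n$, $\gamma=\pi(\beta)$ and $u\in J^k_\gamma$,
$$C^{-n}|u|_\gamma\leq|\beta^*u|\leq C^n|u|_\gamma .$$
\end{lem}
\begin{proof}
We have $\ell(\gamma)\leq cn$, with $c$ depending on $\K$. So $\beta_\gamma^{-1}\beta$ and its inverse are products of at most $(c+1)n$ elements of a fixed compact set, and they lie over a unit. Now use $\beta^*=(\beta_\gamma^{-1}\beta)^*\beta_\gamma^*$.
\end{proof}

Hence other choices change $|\cdot|_\gamma$ by a factor at most $C^{\ell(\gamma)}$. Over a compact subset of $G$, these norms are uniformly equivalent to any continuous norm.

\subsection{Rapidly decreasing functions}

For $f\in C^k(G)$ and $N\geq0$, put
$$\|f\|_{k,N}=\sup_{\gamma\in G}e^{N\ell(\gamma)}|j^k_\gamma f|_\gamma .$$

\begin{defi}
The \emph{Schwartz space} $\S(G)$ is the space of $f\in C^\infty(G)$ with $\|f\|_{k,N}<\infty$ for all $k$ and $N$.
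\end{defi}

By Lemma \ref{basic}, this is a Fr\'echet space which contains $C_c^\infty(G)$ and depends only on $G$.

If $b$ is a bisection and $\theta$ has compact support in its domain, define the \emph{translation}
$$T_{\theta,b}\,g=(\theta\circ r)\cdot(g\circ L_b).$$
It satisfies $T_{\theta,b}(f*g)=(T_{\theta,b}f)*g$. Fix $k$ and compact sets $\K\subset G^{[k]}$, $K\subset G$. We call an operator $S$ \emph{elementary}, of size $|S|$, in two cases:
\begin{itemize}
\item $S=T_{\theta,b}$, the $k$-jets of $b$ on $\supp\theta$ lie in $\K$, and $|S|=\|\theta\|_{C^k}$;
\item $Sg=f*g$, where $f\in C^k(G)$ is supported in $K$, and $|S|=\|f\|_{k,0}$.
\end{itemize}

\begin{lem}\label{words}
There is $c\geq0$, and for each $N$ a constant $C$, such that for all $n\geq1$, all elementary $S_1,\dots,S_n$ and all $g\in C^k(G)$,
$$\|S_1\cdots S_ng\|_{k,N}\leq C^n|S_1|\cdots|S_n|\;\|g\|_{k,N+c}.$$
\end{lem}
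\begin{proof}
Suppose first that $S_i=T_{\theta_i,b_i}$ for all $i$. Then $S_1\cdots S_ng=(\Theta\circ r)\,(g\circ L_b)$, where $b=b_n\cdots b_1$ and $\Theta=\theta_1\cdot(\theta_2\circ\phi_{b_1})\cdots$. Let $\gamma$ be a point where the $k$-jet of this function is nonzero. Then $\beta=j^k_{r(\gamma)}b$ lies in $\K^n$. With $\gamma'=L_b\gamma$ we have
$$\beta_\gamma^*\,j^k_\gamma(S_1\cdots S_ng)=\beta_\gamma^*j^k_\gamma(\Theta\circ r)\cdot(\beta\beta_\gamma)^*j^k_{\gamma'}g .$$
The first factor is the pull-back by $r$ of a jet on the compact manifold $M$. That jet is obtained from $1$ by $n$ multiplications by jets of the $\theta_i$, and at most $n+\ell(\gamma)$ compositions with jets of diffeomorphisms lying in a compact set. So the first factor is at most $C_0^{n+\ell(\gamma)}\prod|S_i|$. By Lemma \ref{basic}, the second is at most $C_0^{n+\ell(\gamma)}|j^k_{\gamma'}g|_{\gamma'}$. Since $\ell(\gamma)\leq\ell(\gamma')+O(n)$, the estimate follows with $c=2\log C_0$.

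Next, cover $K^{-1}$ by finitely many charts $(y,\xi)\mapsto b_\xi(y)$, where $\xi$ runs over a ball of $\R^q$ and each $b_\xi$ is a bisection. A partition of unity writes $f*g$ as a finite sum of integrals $\int T_{\theta_\xi,b_\xi}g\,d\xi$. Here $\|\theta_\xi\|_{C^k}\leq C\|f\|_{k,0}$, and the jets of $b_\xi$ on $\supp\theta_\xi$ stay in a fixed compact set. The general case follows by integrating the first one.
\end{proof}

For a finite family of operators $(T_i)$ and a word $w=i_1\dots i_n$, write $T_w=T_{i_1}\cdots T_{i_n}$ and $|w|=n$.

\begin{lem}\label{decomp}
There are finitely many translations $\widetilde T_i$, with smooth nonnegative cut-offs, and a compact set $K$ with the following property. Every $f\in\S(G)$ is a locally finite sum
$$f=\sum_w\widetilde T_wf_w,\qquad f_w\in C^\infty(G),\quad\supp f_w\subset K,$$
with $|f|=\sum_w\widetilde T_w|f_w|$. For all $k$ and $R$ there are $N$ and $C$, independent of $f$, such that
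$$\sum_wR^{|w|}\|f_w\|_{k,0}\leq C\|f\|_{k,N}.$$
\end{lem}
\begin{proof}
An arrow $\gamma$ is sent to a unit by any bisection through $\gamma^{-1}$. By compactness there are finitely many translations $T_i=T_{\theta_i,b_i}$, with $0\leq\theta_i\leq1$, such that every $\gamma\in V^2$ satisfies $\theta_i(r(\gamma))=1$ and $L_{b_i}\gamma\in V$ for some $i$. Since $L_{b_i}$ commutes with right multiplication, every $\gamma\in V^{n+1}$ satisfies $\theta_i(r(\gamma))=1$ and $L_{b_i}\gamma\in V^n$ for some $i$.

Take $\chi\in C_c^\infty(G)$ with values in $[0,1]$ and equal to $1$ on $V$. Put $K=\supp\chi$ and $\chi_w=T_w\chi$. By induction, every $\gamma\in V^{n+1}$ has $\chi_w(\gamma)=1$ for some word of length $n$. Order the words so that shorter ones come first, and set
$$\psi_w=\chi_w\prod_{w'<w}(1-\chi_{w'}).$$
The $\psi_w$ form a locally finite partition of unity, and $\ell>|w|$ on $\supp\psi_w$.

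By Lemma \ref{words}, $\|\chi_w\|_{k,0}\leq C^{|w|+1}$. The product defining $\psi_w$ has at most $C^{|w|+1}$ factors, all with values in $[0,1]$, and a derivative of order at most $k$ falls on at most $k$ of them. So $\|\psi_w\|_{k,0}\leq C^{|w|+1}$, with a new $C$.

Choose $\tilde\theta_i\geq0$, compactly supported in the domain of $b_i$ and equal to $1$ on $\supp\theta_i$. Put
$$\widetilde T_i=T_{\tilde\theta_i,b_i},\qquad T_i'=T_{\tilde\theta_i\circ\phi_{b_i}^{-1},\,b_i^{-1}},\qquad f_w=T'_{i_n}\cdots T'_{i_1}(\psi_wf).$$
If $h$ vanishes wherever $T_ig$ does, then $T_i'h$ vanishes wherever $g$ does, and $\widetilde T_iT_i'h=h$. By induction, $f_w$ is supported in $K$ and $\widetilde T_wf_w=\psi_wf$. Likewise $\widetilde T_w|f_w|=\psi_w|f|$. Finally, Lemma \ref{words} gives, for $N\geq c$,
$$\|f_w\|_{k,0}\leq C^{|w|}\|\psi_wf\|_{k,c}\leq C_1^{|w|+1}e^{-(N-c)|w|}\|f\|_{k,N},$$
with $C_1$ independent of $N$. The number of words of length $n$ is exponential in $n$, so it suffices to take $N$ large.
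\end{proof}

Let $\Psi_c^m(G)$ be the space of compactly supported classical pseudodifferential kernels of order $m$. We use the following facts from \cite{mp,nwx}. These spaces form a filtered involutive algebra, with $\Psi_c^{-\infty}(G)=C_c^\infty(G)$. It contains the differential operators, which are generated by $C^\infty(M)$ and the sections of $A$. Elliptic elements are invertible modulo $C_c^\infty(G)$. A kernel of order less than $-q-k$ is of class $C^k$ on $G$.

\begin{defi}
The \emph{canonical calculus} of $G$ is $\Psi_s^m(G)=\Psi_c^m(G)+\S(G)$.
\end{defi}

\begin{thm}\label{algebra}
The canonical calculus of a tempered groupoid is a filtered involutive algebra, in which $\S(G)$ is an ideal. For all $k,N$ there are $N'$ and $C$ such that, for every $p\geq1$,
\begin{equation}\label{mconvex}
\|f_1*\cdots*f_p\|_{k,N}\leq C^p\|f_1\|_{k,N'}\cdots\|f_p\|_{k,N'} .
\end{equation}
In particular $F(f)\in\S(G)$ whenever $f\in\S(G)$ and $F$ is entire with $F(0)=0$.
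\end{thm}
\begin{proof}
\emph{Products.} For $f,g\in\S(G)$, Lemmas \ref{words} and \ref{decomp} show that $\sum_w\widetilde T_w(f_w*g)$ converges in $\S(G)$. The same estimates with $k=0$, applied to $|f_w|$ and $|g|$, show that the integral $f*g$ converges absolutely and equals this sum. Now decompose $f_1,\dots,f_{p-1}$ and apply Lemma \ref{words} once to each resulting word. This bounds the left side of \eqref{mconvex} by
$$\prod_{i<p}\Big(\sum_wC^{|w|+1}\|(f_i)_w\|_{k,0}\Big)\,\|f_p\|_{k,N+c},$$
and Lemma \ref{decomp} gives \eqref{mconvex}.

\emph{Involution.} Let $b$ represent $\beta_\gamma$, and put $c_b(\eta)=b(r(\eta))\,\eta\,b(s(\eta))^{-1}$. Near the unit $s(\gamma)$ we have
$$\iota\circ L_b=L_{b^{-1}}\circ c_b\circ\iota .$$
The germ $c_b$ is a composite of $\ell(\gamma)$ germs of the same type. Each sends a unit to a unit and has its $k$-jet in a fixed compact set. So $c_b$ acts on $k$-jets with norm at most $C^{\ell(\gamma)}$. Applying Lemma \ref{basic} to $\beta_\gamma^{-1}$ gives
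$$|j^k_\gamma(f\circ\iota)|_\gamma\leq C^{\ell(\gamma)}|j^k_{\gamma^{-1}}f|_{\gamma^{-1}},$$
so $\S(G)$ is stable under the involution.

\emph{Differential operators.} Multiplication by $\theta\circ r$, for $\theta\in C^\infty(M)$, is a translation and so preserves $\S(G)$. Let $Y$ be a section of $A$, viewed as a right-invariant vector field. Then $(Yf)\circ L_b=Y^b(f\circ L_b)$ for a local section $Y^b$ of $A$, and $Y^{bb'}=(Y^b)^{b'}$. The jet $j^k_xY^b$ is linear in $j^k_{\phi_b(x)}Y$, with coefficients continuous in $j_x^{k+1}b$. If $b$ represents the chosen $(k+1)$-jet over $\gamma$, it follows that $|j^k_{s(\gamma)}Y^b|\leq C^{\ell(\gamma)}$. With Lemma \ref{basic} this gives
$$|j^k_\gamma(Yf)|_\gamma\leq C^{\ell(\gamma)}|j^{k+1}_\gamma f|_\gamma .$$
So differential operators preserve $\S(G)$.

\emph{Pseudodifferential operators.} Let $P\in\Psi^m_c(G)$ and fix $k$. Take an elliptic differential operator $D$ of order greater than $m+q+k$, and write $1=QD+R$ with $Q$ a parametrix and $R\in C_c^\infty(G)$. Then
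$$P*g=(PQ)*(Dg)+(PR)*g,$$
where $PQ$ and $PR$ are compactly supported $C^k$ functions. By Lemma \ref{words}, $\|P*g\|_{k,N}<\infty$ for all $N$ when $g\in\S(G)$. Thus $P*g\in\S(G)$, and taking adjoints gives $g*P\in\S(G)$.
\end{proof}

\subsection{The heat kernel}

Let $E$ be a Hermitian bundle over $M$. A \emph{Laplacian} is an operator $\Delta=\nabla^*\nabla+F$, where $\nabla$ is a Hermitian $A$-connection on $E$ and $F$ is a smooth endomorphism. It restricts to an operator $\Delta_x$ on each $G_x$. Its \emph{heat kernel} is
$$Q_t(\gamma)=e^{-t\Delta_x}(\gamma,x),\qquad x=s(\gamma).$$
We embed $E$ in a trivial bundle and regard kernels as matrices of functions.

\begin{thm}\label{heat}
If $G$ is tempered, then $Q_t\in\S(G)$ for every Laplacian and every $t>0$. In particular $Q_t$ is smooth on $G$.
\end{thm}
\begin{proof}
Fix $k$ and $t_*>0$. Let $d(\gamma)$ be the distance from $\gamma$ to $s(\gamma)$ in its fiber. Consider the usual parametrix (\cite[Chapter 2]{bgv})
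$$H_t=\chi\,(4\pi t)^{-q/2}e^{-d^2/4t}\sum_{j\leq J}t^j\Phi_j ,$$
where $\chi$ equals $1$ near $M$ and is supported in a small neighborhood of $M$. The $\Phi_j$ solve the transport equations along the geodesics of the fibers. The data of these equations are smooth on $G$, so the $\Phi_j$, like $d^2$, are smooth near $M$ in $G$. The error $R_t=(\partial_t+\Delta)H_t$ is $(4\pi t)^{-q/2}e^{-d^2/4t}$ times the sum of $t^J\chi\Delta\Phi_J$ and of terms supported in $\supp d\chi$. For $J>q/2+k$ it is therefore bounded in $C^k$ on $0<t\leq t_*$, with support in a fixed compact set.

On $L^2(G_x)$ the operators $H_t$ and $R_t$ are uniformly bounded, and $H_t\to1$ strongly as $t\to0$. Duhamel's formula gives $e^{-t\Delta_x}=H_t-\int_0^te^{-(t-t')\Delta_x}R_{t'}\,dt'$. Iterating, we obtain on every fiber
\begin{equation}\label{levi}
Q_t=H_t+\sum_{n\geq1}(-1)^n\int_{t_0+\dots+t_n=t}H_{t_0}*R_{t_1}*\cdots*R_{t_n}\,dt_1\cdots dt_n .
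\end{equation}

Use geodesic coordinates $\xi\in\R^q$ in the fibers, with respect to local orthonormal frames of $A$. Since $d\circ\iota=d$, the function $H_t*g$ is a finite sum of integrals
$$\int(4\pi t)^{-q/2}e^{-|\xi|^2/4t}\,T_{\theta_{t,\xi},b_\xi}g\,d\xi,$$
with $\theta_{t,\xi}$ bounded in $C^k$. So left convolution by $H_t$ is an average of elementary operators, of bounded total size. By Lemma \ref{words}, the $n$-th term of \eqref{levi} has $\|\cdot\|_{k,N}$-norm at most $C^{n+1}t^n/n!$. Hence $Q_t$ is $C^k$, and $\|Q_t\|_{k,N}<\infty$ for all $N$. As $Q_t$ does not depend on $J$, this holds for every $k$.
\end{proof}

\section{Tempered and non-tempered groupoids}

\subsection{Groupoids acting on a compact space}

\begin{prop}\label{criterion}
Let $G$ be compactly generated. Let $Z$ be a principal $H$-bundle over a compact manifold with corners, where $H$ is a Lie group, possibly trivial. Suppose that $G$ acts smoothly on $Z$, commuting with $H$, with $H$-invariant moment map $\mu:Z\to M$. Suppose that $M$ is covered by the domains of local sections $\sigma$ of $\mu$ for which the infinitesimal action $A_x\to T_{\sigma(x)}Z$ is injective. Then $G$ is tempered.
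\end{prop}
\begin{proof}
Let $G$ and $H$ act on $Z\times M$ through the first factor, and choose a continuous $H$-invariant norm on the bundle of $k$-jets of functions on $Z\times M$. Jets of bisections act on this bundle and commute with $H$. Since the quotient by $H$ is compact, the elements of a compact set $\K\subset G^{[k]}$ act with norm at most some $C$.

For a section $\sigma$ as above, the map $i(\gamma)=(\gamma\sigma(s(\gamma)),s(\gamma))$ commutes with left translations, and it is an immersion at each unit $x$ in the domain of $\sigma$. So $i^*$ maps the $k$-jets at $i(x)$ onto $J^k_x$. It has right inverses whose norms are locally bounded in $x$, and we can cover $M$ by finitely many compact sets on which they are bounded. If $\beta\in\K^n$ lies over $x$, then $\beta^*i^*=i^*\beta^*$. Therefore $\|\beta^*\|\leq C'C^n$ on $J^k_x$.
\end{proof}

\begin{cor}
A compactly generated groupoid $G$ is tempered in each of the following cases.
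\begin{enumerate}[a)]
\item There is a smooth homomorphism $F$ from $G$ to a Lie group $H$ which is injective on the isotropy Lie algebras. This includes the groupoids of Lie group actions and Hausdorff foliation groupoids.
\item $G$ is transitive.
\item There is a morphism $G\to G'$, equal to the identity on $M$ and injective on Lie algebroids, where $G'$ has an action as in Proposition \ref{criterion}.
\end{enumerate}
\end{cor}
\begin{proof}
In a), take $Z=M\times H$ with $\gamma(s(\gamma),h)=(r(\gamma),F(\gamma)h)$. In b), take $Z=G_x$, with $H$ the isotropy group at $x$. In c), let $G$ act through $G'$.
\end{proof}

\subsection{The groupoid associated to a distorted central extension}

\begin{thm}\label{counter}
There are a Hausdorff Lie groupoid $G$ over a closed manifold, with connected and simply connected fibers, a metric on its Lie algebroid, and a unit $x$, with the following property. For every $t>0$, the heat kernel $Q_t$ of the scalar Laplacian is not H\"older continuous, for any exponent, in any neighborhood of $x$. In particular $G$ is not tempered.
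\end{thm}
\begin{proof}
\emph{The group.} We start from an iterated Baumslag--Solitar group, a standard source of large distortion (see \cite{gersten}):
$$B=\langle a_0,a_1,a_2\mid a_1a_0a_1^{-1}=a_0^2,\ a_2a_1a_2^{-1}=a_1^2\rangle .$$
It is an iterated HNN extension of $\langle a_0\rangle\simeq\Z$, so $a_0$ has infinite order. Let $\tL$ be the HNN extension of $B\times\langle z\rangle$, with $\langle z\rangle\simeq\Z$, by a letter $u$ satisfying
$$ua_0u^{-1}=a_0z,\qquad uzu^{-1}=z .$$
Then $z$ is central of infinite order, and $\Lambda=\tL/\langle z\rangle$ is finitely presented. Put $m_n=2^{2^n}$. We have
$$a_1^{2^n}=a_2^na_1a_2^{-n},\qquad a_0^{m_n}=a_1^{2^n}a_0a_1^{-2^n},\qquad z^{m_n}=ua_0^{m_n}u^{-1}a_0^{-m_n}.$$
So $z^{m_n}$ has word length at most $8n+8$ in $\tL$.

\emph{The groupoid.} Let $N$ be a closed connected Riemannian manifold with fundamental group $\Lambda$, and let $\tN$ be its universal cover. Choose $\chi\in C_c^\infty(\tN)$ real with $\sum_{h\in\Lambda}\chi\circ h=1$. Choose $\nu:\tL\to\Z$ with $\nu(zg)=\nu(g)+1$. For $g\in\tL$, define
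$$\tau_g(x)=\sum_{h\in\Lambda}\chi(h^{-1}x)\big(\nu(g\tilde h)-\nu(\tilde h)\big),$$
which does not depend on the lifts $\tilde h\in\tL$ of $h$. A change of summation index gives
$$\tau_{gg'}(x)=\tau_g(g'x)+\tau_{g'}(x),\qquad\tau_z=1 .$$
Hence $d\tau_g$ and $\tau_g(x)-\tau_g(y)$ depend only on the image of $g$ in $\Lambda$. The $1$-form $\alpha=-\sum_{h\in\Lambda}(\chi\circ h)\,d\tau_h$ satisfies $g^*\alpha=\alpha+d\tau_g$.

Consider the product $\tN\times\tN\times\R\times S^1$ of the pair groupoid of $\tN$, the group $\R$, and the space $S^1$. Write $\eps=\sin\vartheta$ for $\vartheta\in S^1$. The group $\Lambda$ acts by groupoid automorphisms:
$$g(x,y,v,\vartheta)=\big(gx,\,gy,\,v+\eps(\tau_g(x)-\tau_g(y)),\,\vartheta\big).$$
The action is free and proper on the units. So the quotient is a Hausdorff Lie groupoid $G$ over $N\times S^1$, with fibers $\tN\times\R$. On the fibers, with coordinates $(x,v)$, take the metrics
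$$\mathbf g_\eps=\mathbf g_{\tN}+(dv-\eps\alpha)^2 .$$
They are right-invariant and $\Lambda$-invariant, so they come from a smooth metric on the Lie algebroid of $G$. Their volume form is $dx\,dv$ for every $\eps$.

\emph{The heat kernel.} Fix $o\in\tN$ and $t>0$. Let $B_t$ be Brownian motion on $\tN$ starting at $o$, normalized to have the Laplace--Beltrami operator as generator. It does not explode. Let $I_t=\int_0^t\alpha(\circ\,dB)$ be the Stratonovich integral of $\alpha$ (see \cite{hsu}). Let $W_t$ be an independent real Brownian motion starting at $0$, with generator $\partial_v^2$. The Laplace--Beltrami operator of $\mathbf g_\eps$ is $\partial_v^2$ plus that of $\tN$ with $d_x$ replaced by $d_x+\eps\alpha\,\partial_v$. By It\^o's formula, the diffusion it generates from $(o,0)$ is
$$(B_t,\ W_t+\eps I_t).$$

Let $0<\delta\leq1$, and let $U$ be the ball of radius $\delta$ about $o$. Then
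$$F(\eps):=\int_{U\times[-\delta,\delta]}Q_t([x,o,v,\vartheta])\,dx\,dv=\mathbb E\big[1_U(B_t)\,h(\eps I_t)\big],$$
where $h(y)=\P(|W_t+y|\leq\delta)$. The function $h$ is even and strictly decreasing on $[0,\infty)$. So for $\eps>0$,
\begin{equation}\label{gap}
F(0)-F(\eps)\geq(h(0)-h(1))\;\P\big(B_t\in U,\ |I_t|\geq1/\eps\big).
\end{equation}

To bound this probability from below, we use the fiber $\eps=1$. The group $\tL$ acts isometrically and cocompactly on $(\tN\times\R,\mathbf g_1)$ by $g(x,v)=(gx,v+\tau_g(x))$, and $z$ acts by $v\mapsto v+1$. So the box
$$U\times[m_n-\delta,m_n+\delta]=z^{m_n}\big(U\times[-\delta,\delta]\big)$$
lies within distance $Cn$ of $(o,0)$, and its volume does not depend on $n$. On a complete manifold with Ricci curvature bounded below, the Harnack inequality of Li and Yau (\cite{li-yau}) gives $p_t(p,p')\geq ce^{-Cd(p,p')^2}$ for the heat kernel, when $t$ and $p$ are fixed. Hence
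$$\P\big(B_t\in U,\ |W_t+I_t-m_n|\leq\delta\big)\geq ce^{-Cn^2}.$$
On this event, either $|I_t|\geq m_n/2$ or $|W_t|\geq m_n/2-1$. The second alternative has probability at most $2e^{-(m_n/2-1)^2/4t}$, which is $o(e^{-Cn^2})$. With $\eps_n=2/m_n$, inequality \eqref{gap} therefore gives, for large $n$,
$$F(0)-F(\eps_n)\geq c'e^{-Cn^2}.$$

If $Q_t$ were H\"older continuous of exponent $a>0$ near the unit $[o,o,0,0]$, then for small $\delta$ the left side would be $O(\eps_n^a)=O(2^{-a2^n})$. This is a contradiction. The last assertion follows from Theorem \ref{heat}.
\end{proof}

\begin{rem}
This groupoid has a one-dimensional isotropy Lie algebra at every point. We do not know whether a groupoid with connected fibers and with anchor injective on a dense open set is always tempered. We have not checked this for the whole class of boundary groupoids treated in \cite{so2}.
\end{rem}

\section{The small calculus of a double space}

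\subsection{Schwartz space and side faces}

\begin{defi}
A \emph{double space} for $G$ is a compact manifold with embedded corners $\Gb$, containing $G$ as the complement of a union of boundary hypersurfaces, the \emph{side faces}, such that the range, the inversion and the product extend to smooth maps
$$r:\Gb\to M,\qquad\iota:\Gb\to\Gb,\qquad G\times_M\Gb\to\Gb .$$
\end{defi}

By density, the last map is an action of $G$. Its existence can often be checked on vector fields.

\begin{lem}\label{lift}
Suppose that $G$ has connected fibers and that $r$ extends smoothly to $\Gb$. If the right-invariant vector fields extend smoothly to $\Gb$, tangent to all boundary hypersurfaces, then the product extends smoothly to $G\times_M\Gb$.
\end{lem}
\begin{proof}
Every arrow has a neighborhood parametrized by
$$(y,\xi)\mapsto\Big(\exp\big(\textstyle\sum\xi_jY_j\big)\exp Y'_1\cdots\exp Y_n'\Big)(y),$$
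where the $Y_j$ and $Y'_i$ are sections of $A$ and the $Y_j$ form a local frame. The corresponding composite of flows on $\Gb$ is smooth in $(\xi,p)$ and extends the product. These local extensions agree, because $G\times_MG$ is dense in $G\times_M\Gb$.
\end{proof}

Let $\rho$ be a product of defining functions of the side faces, chosen so that $\rho\leq1$ and $\rho\circ\iota=\rho$. Put $\dot C^\infty(\Gb)=\bigcap_N\rho^NC^\infty(\Gb)$. The \emph{small calculus} $\Psi^m(\Gb)$ consists of the kernels which are classical conormal of order $m$ at $M$, smooth elsewhere on $\Gb$, and flat at the side faces. Cutting off near $M$ gives
$$\Psi^m(\Gb)=\Psi_c^m(G)+\dot C^\infty(\Gb).$$

The map $(\gamma,p)\mapsto(\gamma^{-1},\gamma p)$ is a diffeomorphism of $G\times_M\Gb$ preserving $G\times_MG$. Therefore
$$\rho(\gamma p)=\kappa(\gamma,p)\,\rho(p)$$
for a smooth positive function $\kappa$.

\begin{thm}\label{main}
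Let $G$ be compactly generated, with a double space $\Gb$. Then $G$ is tempered, and
$$\S(G)\subset\dot C^\infty(\Gb),\qquad\Psi_s^m(G)\subset\Psi^m(\Gb).$$
These inclusions are equalities if and only if $\ell\leq C(1+|\log\rho|)$ on $G$ for some $C$.
\end{thm}
\begin{proof}
Proposition \ref{criterion} applies with $Z=\Gb$, $H$ trivial and $\sigma$ the inclusion of the units. So $G$ is tempered.

Let $|\cdot|'$ be a continuous norm on the $k$-jets of functions on $\Gb$. By compactness, the elements of $\K_k$ and their inverses act on these jets with bounded norm. Hence, for $u\in J^k_\gamma$,
$$C^{-\ell(\gamma)}|u|'\leq|u|_\gamma\leq C^{\ell(\gamma)}|u|' .$$
So $\S(G)$ consists of the smooth functions on $G$ whose derivatives, measured on $\Gb$, are all $O(e^{-N\ell})$ for every $N$. On the other hand, $\dot C^\infty(\Gb)$ consists of those whose derivatives are all $O(\rho^N)$ for every $N$.

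The function $\kappa(\gamma,p)$ is bounded below for $\gamma\in V$, and $\rho$ is bounded below on $M$. So $\rho\geq e^{-C\ell}$, which gives the inclusion $\S(G)\subset\dot C^\infty(\Gb)$. If $\ell\leq C(1+|\log\rho|)$, the two decay conditions are equivalent and we have equality.

Otherwise there are arrows $\gamma_j$ with $\ell(\gamma_j)\geq j(1+|\log\rho_j|)$, where $\rho_j=\rho(\gamma_j)$. The sets $\{\rho\geq\delta\}$ are compact in $G$, so $\rho_j\to0$. Passing to a subsequence, we may assume $\rho_{j+1}<\rho_j/4$. Take $\chi\in C_c^\infty((1/2,2))$ with $\chi(1)=1$, and put
$$f=\sum_je^{-\ell(\gamma_j)}\chi(\rho/\rho_j).$$
The terms have disjoint supports and $e^{-\ell(\gamma_j)}\leq\rho_j^j$, so $f\in\dot C^\infty(\Gb)$. But $f(\gamma_j)=e^{-\ell(\gamma_j)}$, so $f\notin\S(G)$.

Finally, $\Psi_s^m(G)$ and $\Psi^m(\Gb)$ are obtained by adding $\Psi^m_c(G)$ to these two spaces. Their smooth elements are $\S(G)$ and $\dot C^\infty(\Gb)$ respectively, so the same conclusions hold for them.
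\end{proof}

Both cases occur. For the group $\R$, equality holds for the compactification by $\tanh v$, and fails for the compactification by $\arctan v$. The following condition gives equality and can be read off the side faces.

\begin{defi}
A double space is \emph{dilating} if, for every point $p$ of the side faces, one of the points $p'\in\{p,\iota(p)\}$ is fixed by an arrow $\gamma$ with $\kappa(\gamma,p')\neq1$.
\end{defi}

Since $\gamma$ fixes $p'$, the number $\kappa(\gamma,p')$ does not depend on $\rho$.

\begin{prop}\label{dilating}
If $G$ has a dilating double space, then $G$ is compactly generated and $\ell\leq C(1+|\log\rho|)$.
\end{prop}
\begin{proof}
Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume $\kappa(\gamma,p')>1$. A bisection through $\gamma$ then multiplies $\rho$ by a factor bounded away from $1$ from above, on a neighborhood of $p'$. The side faces are compact. So there are $\rho_0,\delta>0$ and a compact set $K\subset G$ with the following property: for every $\eta\in G$ with $\rho(\eta)<\rho_0$, there are $\gamma\in K$ and a sign such that
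$$\rho(\gamma\eta^{\pm1})\geq(1+\delta)\rho(\eta).$$
Let $V$ be a symmetric, relatively compact open set containing $M$, $K$ and $\{\rho\geq\rho_0\}$. Starting from any $\eta$, we reach $V$ after $n\leq1+|\log\rho(\eta)|/\log(1+\delta)$ such steps. Then $\eta\in V^{n+1}$.
\end{proof}

Together with Theorems \ref{algebra} and \ref{heat}, these results give the following.

\begin{cor}
The small calculus of a dilating double space depends only on $G$. It is stable under composition and adjoints, and its smoothing ideal is stable under entire functions vanishing at $0$. For any double space of a compactly generated groupoid, dilating or not, the heat kernel of every Laplacian lies in $\dot C^\infty(\Gb)$ for $t>0$.
\end{cor}

\subsection{Relation with the $b$-calculus and the edge calculus}

Let $X$ be a compact manifold with embedded corners, with boundary hypersurfaces $H_1,\dots,H_h$ and defining functions $\rho_i$. The groupoid of \cite{mont1} is
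$$\Gamma(X)=\{(x,y,\lambda)\in X^2\times(\R_+^*)^h:\rho_i(x)=\lambda_i\rho_i(y)\text{ for all }i\},$$
with product $(x,y,\lambda)(y,y',\lambda')=(x,y',\lambda\lambda')$. The space $X_b^2$ is obtained from $X^2$ by blowing up the $H_i\times H_i$.

In the edge case, $X$ is a compact connected manifold with boundary, and $\partial X\to Y$ is a fibration with connected fibers. The space $X_e^2$ is the blow-up of $\partial X\times_Y\partial X$ in $X^2$. The complement of its two side faces is a Lie groupoid $\Gamma_e(X)$ with connected fibers, whose Lie algebroid is that of the edge vector fields (\cite{ds}). When $Y=\partial X$, the edge calculus is the $0$-calculus.

We write kernels with respect to a $b$-density or an edge density on the right factor. The usual half-density conventions differ from this by smooth positive factors and by powers of defining functions of the side faces. These do not affect the small calculus.

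\begin{thm}\label{bedge}
For every $m\in\Z\cup\{-\infty\}$, the canonical calculus $\Psi^m_s(\Gamma(X))$ equals the small $b$-calculus $\Psi_b^m(X)$, and $\Psi^m_s(\Gamma_e(X))$ equals the small edge calculus $\Psi^m_e(X)$.
\end{thm}
\begin{proof}
By Theorem \ref{main} and Proposition \ref{dilating}, it suffices to show that $X_b^2$ and $X_e^2$ are dilating double spaces. In both cases the left projection is smooth, and the exchange of the factors lifts to a diffeomorphism which swaps the left and right side faces.

Blowing up $H_i\times H_i$ replaces the coordinates $\rho_i(x),\rho_i(y)$ by their sum and by $\sigma_i=\rho_i(x)/(\rho_i(x)+\rho_i(y))$. So $X_b^2$ embeds in $X^2\times[0,1]^h$, with image
$$\{(x,y,\sigma):(1-\sigma_i)\rho_i(x)=\sigma_i\rho_i(y)\text{ for all }i\}.$$
The side faces are $\{\sigma_i=0\}$ and $\{\sigma_i=1\}$. Their complement is $\Gamma(X)$, through $\sigma_i=\lambda_i/(1+\lambda_i)$. The product extends smoothly by
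$$(x',x,\lambda)\cdot(x,y,\sigma)=(x',y,\sigma'),\qquad\sigma_i'=\frac{\lambda_i\sigma_i}{\lambda_i\sigma_i+1-\sigma_i}.$$
For $\rho=\prod_i\sigma_i(1-\sigma_i)$ we find
$$\kappa=\prod_i\frac{\lambda_i}{(\lambda_i\sigma_i+1-\sigma_i)^2}.$$
Let $p=(x,y,\sigma)$ lie on a side face. After inversion if necessary, $\sigma_i=0$ for some $i$, and so $x\in H_i$. The arrow $(x,x,\lambda)$ with $\lambda_i=2$ and $\lambda_j=1$ for $j\neq i$ fixes $p$, and has $\kappa=2$. So $X_b^2$ is dilating.

The edge vector fields lift from the left factor to smooth vector fields on $X_e^2$, tangent to all boundary hypersurfaces (\cite{mazzeo}). By Lemma \ref{lift}, $X_e^2$ is a double space for $\Gamma_e(X)$. Let $x$ be the boundary defining function of a collar, and $y$ coordinates on $Y$; primes refer to the right factor. Let $p$ lie on the side face above $\{x=0\}$. Near $p$, a defining function of this face is $\sigma=x$ away from the front face. At the front face it is $\sigma=x/x'$, or $\sigma=x/|y_j-y_j'|$ for some $j$. In the corresponding projective coordinates the edge vector field $x\partial_x$ lifts to $\sigma\partial_\sigma$. Its time-one flow therefore fixes $p$ and has $\kappa=e$ there. The other side face is obtained by inversion, so $X_e^2$ is dilating.
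\end{proof}

\begin{rem}
Polynomial decay in $\log\lambda$ does not give an algebra of smooth functions on $\Gamma(X)$. Suppose that $X$ has connected boundary. Put $u=\rho_1^{1/3}$, and let $\psi\neq0$ be a real smooth function with compact support in the interior. The kernels $u\otimes\psi$ and $\psi\otimes u$ are smooth on $\Gamma(X)$. They decrease faster than any power of $\log\lambda$, as do their derivatives along the fibers. Their convolution is a nonzero multiple of $\lambda^{1/3}\rho_1(y)^{2/3}$, which is not smooth. Nor can one ask for spectral invariance in Theorem \ref{algebra}, since the small $b$-calculus does not have it (see \cite{lmn}).
\end{rem}

\end{document}
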